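\documentclass[10pt,leqno,twoside]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\IP}{\mathbb P}
\newcommand{\sE}{{\sf E}}
\newcommand{\sD}{{\sf D}}
\newcommand{\sT}{{\sf T}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nematic Liquid Crystal Flows]
{Dynamics of Nematic Liquid Crystal Flows:\\ a Direct Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the simplified Ericksen--Leslie system on a bounded $C^2$-domain in $\R^n$, $n\ge2$.
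Hieber, Nesensohn, Pr\"uss and Schade derived its $L_p$-$L_q$-theory from four abstract theorems
on quasilinear parabolic equations. This article obtains it directly from the linear theory
of the Stokes and heat equations. The nonlinear principal part of the system has an explicit
polynomial inverse, so that one contraction estimate gives well-posedness, analyticity, and
global existence and compactness of bounded orbits. Exponential stability of the constant
equilibria follows from the inverse function theorem. The original convergence theorem
rests on a description of the equilibria which is known to fail on some domains. We prove
it on every domain on which it is true. On all domains we show that bounded solutions converge to
a single equilibrium, and an example shows that the rate may be algebraic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with boundary of class $C^2$. The subject of
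this article is the simplified Ericksen--Leslie system
\begin{align}\label{eq:LCD}
\left\{
\begin{array}{rcll}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi&=&-\dv([\nabla d]^{\sT}\nabla d)
  &\text{in }(0,T)\times\Omega,\\
\partial_td+(u\cdot\nabla)d&=&\Delta d+|\nabla d|^2d&\text{in }(0,T)\times\Omega,\\
\dv u&=&0&\text{in }(0,T)\times\Omega,\\
(u,\partial_\nu d)&=&(0,0)&\text{on }(0,T)\times\partial\Omega,\\
(u,d)_{|t=0}&=&(u_0,d_0)&\text{in }\Omega.
\end{array}\right.
\end{align}
Its unknowns are the velocity $u$, the pressure $\pi$ and the director $d$ of a nematic liquid
crystal; both $u$ and $d$ take values in $\R^n$. The physically relevant solutions obey
\begin{equation}\label{deq1}
|d|=1\qquad\text{in }(0,T)\times\Omega.
\end{equation}
As is customary, the three positive material constants have been set equal to one.

The model goes back to Ericksen \cite{Eri62} and Leslie \cite{Les68}. Lin and Liu \cite{LL95}
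studied a version in which \eqref{deq1} is replaced by a penalization, and Lin, Lin and Wang
\cite{LLW10} constructed global weak solutions respecting \eqref{deq1} in the plane.

In 2013, Hieber, Nesensohn, Pr\"uss and Schade \cite{HNPS} presented a theory of strong
solutions in all dimensions. Their main result has three parts. The system is locally well-posed
in time-weighted $L_p$-$L_q$-spaces, and its solutions are analytic. Solutions starting near a
constant equilibrium are global and converge exponentially. Finally, solutions of
\eqref{eq:LCD}--\eqref{deq1} which are eventually bounded are global and converge to an equilibrium;
see \cite[Theorems 4.1, 5.1 and 5.4]{HNPS}. The proof treats \eqref{eq:LCD} as a quasilinear
equation and invokes four abstract theorems: local existence \cite{CL94,KPW10}, analyticity in
time \cite{Ang90}, the generalized principle of linearized stability \cite{PSZ09}, and
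compactness of bounded orbits \cite{KPW10}. The quasilinear method is also the one used in
\cite[Chapter 12]{PS16} and, for larger systems, in \cite{DSS23,DLS26}.

Semilinear treatments exist as well. Li and Wang \cite{LW12} iterate with all nonlinear terms on
the right-hand side; see the introduction of \cite{HNPS} for an objection to their linear estimate.
Choudhury, Hussein and Tolksdorf \cite{CHT18} use Kato's iteration to construct mild solutions
for critical data on Lipschitz domains in $\R^3$. Their solutions lie in a different regularity
class, and their global result concerns small data.

The third part of the result of \cite{HNPS} needs a correction. It is asserted there that every
equilibrium of \eqref{eq:LCD}--\eqref{deq1} is constant, and both convergence and its exponential
rate are deduced from this. Du, Shao and Simonett \cite[Section 4]{DSS23} pointed out that $d=x/|x|$ on
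a spherical shell is a counterexample. For a related model they proved that the distance of a
bounded solution to the \emph{set} of equilibria tends to zero.

Our aim is to prove the result of \cite{HNPS}, for the same domains, exponents, weights and data,
without any theory of nonlinear evolution equations. The idea is not to linearize the
term $\dv([\nabla d]^{\sT}\nabla d)$ at all. It depends only on $d$ and enters only the equation
for $u$. Hence the nonlinear principal part of \eqref{eq:LCD} is inverted \emph{exactly} by solving one
heat equation and then one Stokes equation, and the inverse $S$ is a quadratic polynomial in the
data. What is left is an equation
\[
f=F(S(f,z_0)),\qquad z_0=(u_0,d_0),
\]
in which $F$ collects the terms of first order. These are bounded in time, so that on $(0,T)$ the
right-hand side carries a factor $T^{1/p}$, and we can argue as for an ordinary differential equation.
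In particular, no coefficients are frozen, and the existence time depends only on the norm of $z_0$.
Global existence and compactness of bounded orbits are then immediate. Stability
requires one application of the inverse function theorem, and no normal form near the manifold of
equilibria. Solving for $d$ before $u$ is in itself not new: it is done in the Galerkin
scheme of \cite{LL95} and, for the linear problem with frozen coefficients, in \cite[Section 3]{HNPS}.
The simplification comes from using it to invert the nonlinear operator.

The three parts of the result appear below as Theorems \ref{local}, \ref{stability} and
\ref{bounded}. The last of these gives exponential convergence to a constant whenever all
equilibria are constant, that is, on every domain on which the statement in \cite{HNPS} is true.
We include a proof of joint analyticity in time and space, which is only indicated in \cite{HNPS}.
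For the remaining domains, Theorem \ref{globalconv} shows that a bounded solution still
converges to a single equilibrium. This supplement uses the method of Simon \cite{Sim83}, which
Wu \cite{Wu10} applied to the penalized model. Remark \ref{slow} shows that the exponential rate
cannot be retained in this generality.

The article is organized as follows. Section \ref{sec:linear} states the linear results we
use, and Section \ref{sec:fixed} derives the fixed point equation. Well-posedness and analyticity
are proved in Section \ref{sec:local}. Section \ref{sec:long} treats the behaviour for large times.

\section{Linear Evolution Equations}\label{sec:linear}

Throughout, $p,q\in(1,\infty)$ and $\mu$ satisfy, as in \cite{HNPS},
\begin{equation}\label{pq}
\frac2p+\frac nq<1,\qquad \frac12+\frac1p+\frac n{2q}<\mu\le1.
\end{equation}
In particular $p>2$ and $q>n$. We write $|\cdot|_r$ for the norm of $L_r(\Omega)$,
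$(\cdot|\cdot)$ for the inner product of $L_2(\Omega)$, and $\IP$ for the Helmholtz projection
onto $L_{q,\sigma}(\Omega)$. The Stokes operator $\cA_q=-\IP\Delta$ and the Neumann Laplacian
$\cD_q=-\Delta$ have the domains
\begin{align*}
D(\cA_q)&=\{u\in H^2_q(\Omega)^n:\ \dv u=0\text{ in }\Omega,\ u=0\text{ on }\partial\Omega\},\\
D(\cD_q)&=\{d\in H^2_q(\Omega)^n:\ \partial_\nu d=0\text{ on }\partial\Omega\}.
\end{align*}
We put
\[
X_0=L_{q,\sigma}(\Omega)\times L_q(\Omega)^n,\qquad X_1=D(\cA_q)\times D(\cD_q),\qquad
A=\operatorname{diag}(\cA_q,\cD_q),
\]
as well as $X_{\gamma,\mu}=(X_0,X_1)_{\mu-1/p,p}$ and $X_\gamma=X_{\gamma,1}$. By
\cite{Ama00,Tri78}, the space $X_{\gamma,\mu}$ consists of all
$(u,d)\in B^{2\mu-2/p}_{qp}(\Omega)^{2n}$ with $\dv u=0$ in $\Omega$ and $u=\partial_\nu d=0$ on
$\partial\Omega$. Therefore
\begin{equation}\label{emb}
X_{\gamma,\mu}\hookrightarrow X_{\gamma,\mu'}\hookrightarrow C^1(\overline\Omega)^{2n}
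\end{equation}
if $\mu'<\mu$ also satisfies \eqref{pq}, and the first embedding is compact.

Let $L_{p,\mu}=\{f:t^{1-\mu}f\in L_p\}$ and $H^1_{p,\mu}=\{z:z,\dot z\in L_{p,\mu}\}$. Right-hand
sides and solutions will be taken from
\[
\EE_{0,\mu}(T)=L_{p,\mu}(0,T;X_0),\qquad
\EE_{1,\mu}(T)=H^1_{p,\mu}(0,T;X_0)\cap L_{p,\mu}(0,T;X_1).
\]
The trace theorem \cite{PS04} states that
\begin{equation}\label{trace}
\EE_{1,\mu}(T)\hookrightarrow C([0,T];X_{\gamma,\mu})\cap C([\delta,T];X_\gamma),
\qquad 0<\delta<T<\infty,
\end{equation}
and that $\EE_{1,1}(\infty)\hookrightarrow BC(\R_+;X_\gamma)$. We include the term
$\sup_t|z(t)|_{X_{\gamma,\mu}}$ in the norm of $\EE_{1,\mu}(T)$.

The next proposition is the maximal regularity of the Stokes operator \cite{Fro07} and of the
Neumann Laplacian \cite[Theorem 8.2]{DHP03}, in the weighted form given by \cite{PS04}.

\begin{proposition}\label{maxreg}
Let $T<\infty$, $f\in\EE_{0,\mu}(T)$ and $z_0\in X_{\gamma,\mu}$. Then
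\[
\dot z+Az=f,\qquad z(0)=z_0,
\]
has exactly one solution $z=L(f,z_0)\in\EE_{1,\mu}(T)$, and the linear operator $L$ is bounded.
\end{proposition}

Extending $f$ by zero to $(0,1)$, we see that the norm of $L$ is bounded uniformly in $T\in(0,1]$.

We also need a version on the half-line. The kernel of $A$ is $\cE_0=\{0\}\times\R^n$, and the
projection $\Pi(u,d)=(0,|\Omega|^{-1}\int_\Omega d\,dx)$ onto $\cE_0$ commutes with $A$. The
spectrum of $A$ in $\ker\Pi$ is a discrete set of positive eigenvalues. Fix $\beta>0$ below the
smallest one and put
\[
\FF_0=e^{-\beta t}\,\EE_{0,1}(\infty),\qquad \FF_1=\cE_0\oplus e^{-\beta t}\,\EE_{1,1}(\infty),
\]
where the elements of $\cE_0$ are regarded as functions constant in time.

\begin{proposition}\label{halfline}
The map $z\mapsto(\dot z+Az,z(0))$ is an isomorphism from $\FF_1$ onto $\FF_0\times X_\gamma$.
\end{proposition}

\begin{proof}
In $\ker\Pi$, multiplication by $e^{\beta t}$ replaces $A$ by $A-\beta$. This operator has maximal
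regularity on finite intervals, and its analytic semigroup is exponentially stable. These two
properties imply maximal regularity on $\R_+$; see \cite{Dor93}. In $\cE_0$ the equation is
$\dot z=f$, with solution
\[
z(t)=\Big(z_0+\int_0^\infty f\,ds\Big)-\int_t^\infty f\,ds.
\]
The last term belongs to $e^{-\beta t}H^1_p(\R_+;\cE_0)$ by Young's inequality.
\end{proof}

\section{Nematic liquid crystals as a fixed point equation}\label{sec:fixed}

After applying $\IP$ to its first line, \eqref{eq:LCD} becomes the equation
\begin{equation}\label{abstract}
\dot z+Az=G(z)+F(z),\qquad z(0)=z_0,
\end{equation}
for $z=(u,d)$, where
\[
G(z)=\big(-\IP\dv([\nabla d]^{\sT}\nabla d),\,0\big),\qquad
F(z)=\big(-\IP(u\cdot\nabla)u,\ |\nabla d|^2d-(u\cdot\nabla)d\big).
\]
The Helmholtz decomposition recovers $\nabla\pi$. A \emph{solution} on $[0,T]$ is a function
$z\in\EE_{1,\mu}(T)$ satisfying \eqref{abstract}.

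By a \emph{polynomial} between Banach spaces we mean a finite sum of maps $z\mapsto B(z,\dots,z)$
with $B$ multilinear and bounded. We call it \emph{uniform} if the norms of these $B$ are
bounded independently of $T\in(0,1]$. Polynomials are real analytic, and uniform ones are bounded and
Lipschitz continuous on bounded sets, with constants independent of $T\le 1$.

By \eqref{emb}, the norm of $\EE_{1,\mu}(T)$ controls the suprema of $z$ and $\nabla z$, and it
controls $\nabla^2z$ in $L_{p,\mu}(0,T;L_q)$. Hence
\[
G:\EE_{1,\mu}(T)\to\EE_{0,\mu}(T)\qquad\text{and}\qquad F:\EE_{1,\mu}(T)\to L_\infty(0,T;X_0)
\]
are uniform polynomials. The better target space of $F$ provides a small factor, since
\begin{equation}\label{small}
\|f\|_{\EE_{0,\mu}(T)}\le T^{1/p}\|f\|_{L_\infty(0,T;X_0)},\qquad T\le1.
\end{equation}
The following lemma disposes of $G$ without any smallness.

\begin{lemma}\label{inverse}
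Let $T<\infty$, $f\in\EE_{0,\mu}(T)$ and $z_0\in X_{\gamma,\mu}$. Then the problem
\[
\dot z+Az=G(z)+f,\qquad z(0)=z_0,
\]
has exactly one solution in $\EE_{1,\mu}(T)$, namely
\[
S(f,z_0)=w+L(G(w),0),\qquad\text{where }w=L(f,z_0).
\]
In particular, $S$ is a uniform polynomial.
\end{lemma}

\begin{proof}
The problem is equivalent to $z=w+L(G(z),0)$. Since $A$ is diagonal and the second component of
$G$ vanishes, every function of the form $z=w+L(G(y),0)$ has the same director as $w$. Since $G$
depends on the director alone, every such function satisfies $G(z)=G(w)$. Taking $y=w$ gives
existence, and taking $y=z$ gives uniqueness.
\end{proof}

Thus $f\mapsto S(f,z_0)$ maps the solutions $f\in\EE_{0,\mu}(T)$ of
\begin{equation}\label{fix}
f=\Phi(f,z_0):=F(S(f,z_0))
\end{equation}
bijectively onto the solutions of \eqref{abstract} on $[0,T]$, the inverse being $z\mapsto F(z)$.

\section{Well-posedness and regularity of solutions}\label{sec:local}

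We first solve \eqref{fix} on short time intervals.

\begin{theorem}\label{local}
Assume \eqref{pq}. For each $R>0$ there is $a=a(R)\in(0,1]$ such that \eqref{eq:LCD} has a unique solution
$z\in\EE_{1,\mu}(a)$ whenever $|z_0|_{X_{\gamma,\mu}}\le R$, and $z_0\mapsto z$ is Lipschitz
continuous on this ball. The solution extends uniquely to a maximal interval $[0,t^+(z_0))$, and
\[
z\in C([0,t^+);X_{\gamma,\mu})\cap C((0,t^+);X_\gamma).
\]
If $t^+<\infty$, then $|z(t)|_{X_{\gamma,\mu}}\to\infty$ as $t\to t^+$. The solutions form a
continuous local semi-flow on $X_{\gamma,\mu}$.
\end{theorem}

\begin{proof}
Let $T\le1$, let $f,\tilde f$ lie in the closed unit ball of $\EE_{0,\mu}(T)$, and let $z_0,\tilde z_0$
have norm at most $R$. As $F$ and $S$ are uniform polynomials, \eqref{small} gives
\begin{equation}\label{contr}
\begin{aligned}
\|\Phi(f,z_0)\|&\le C_RT^{1/p},\\
\|\Phi(f,z_0)-\Phi(\tilde f,\tilde z_0)\|&\le
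C_RT^{1/p}\big(\|f-\tilde f\|+|z_0-\tilde z_0|_{X_{\gamma,\mu}}\big).
\end{aligned}
\end{equation}
Choose $a$ with $C_Ra^{1/p}\le1/2$. For every $T\le a$, the map $\Phi(\cdot,z_0)$ is a contraction of the
unit ball, and its fixed point is Lipschitz continuous in $z_0$. The same then holds for the
solution $z=S(f,z_0)$.

If $z,\tilde z$ are any two solutions with initial value $z_0$, then by \eqref{small} the fixed
points $F(z)$ and $F(\tilde z)$ lie in the unit ball for small $T$, and so $z=\tilde z$ near $t=0$.
Applying this at the last time up to which they agree proves uniqueness on every interval.

A solution on $[0,T]$ may be restarted at any $s<T$. By uniqueness the two solutions agree where
they overlap, and together they form a solution. This defines the maximal solution and shows that
$t^+\ge s+a(R)$ whenever $|z(s)|_{X_{\gamma,\mu}}\le R$, which is the blow-up criterion. Continuity
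in time is \eqref{trace}. Finally, given $T<t^+$, take $R>\max_{[0,T]}|z|_{X_{\gamma,\mu}}$ and cover
$[0,T]$ by finitely many overlapping intervals of length at most $a(R)$. It follows that solutions with
initial value near $z_0$ exist on $[0,T]$ and depend continuously on it in $\EE_{1,\mu}(T)$.
\end{proof}

The constraint \eqref{deq1} is propagated for the usual reason; compare \cite[Section 4]{HNPS}.

\begin{proposition}\label{length}
If $|d_0|\equiv1$, then $|d(t)|\equiv1$ for all $t\in[0,t^+)$.
\end{proposition}

\begin{proof}
The function $\varphi=|d|^2-1$ satisfies
$\partial_t\varphi+u\cdot\nabla\varphi=\Delta\varphi+2|\nabla d|^2\varphi$ and
$\partial_\nu\varphi=0$. Testing with $\varphi$ gives
$\frac{d}{dt}|\varphi|_2^2\le4|\nabla d|_\infty^2|\varphi|_2^2$. Since $\varphi(0)=0$ and
$d\in C([0,t^+);C^1(\overline\Omega)^n)$, Gronwall's lemma yields $\varphi=0$.
\end{proof}

Analyticity is obtained by inserting parameters into the same contraction. This device is due to
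Angenent \cite{Ang90}. We use the localized translations of Escher, Pr\"uss and Simonett
\cite{EPS03} and, in the spirit of \cite{IW77}, transform the velocity so that it stays solenoidal.

\begin{proposition}\label{regularity}
Every solution satisfies $t^k\partial_t^kz\in\EE_{1,\mu}(T)$ for all $k\in\N$ and $T<t^+$, and
$z\in C^\omega((0,t^+);X_1)$. Moreover, $u$, $d$ and the pressure, normalized to vanish at a fixed
point of $\Omega$, are real analytic in $(0,t^+)\times\Omega$.
\end{proposition}

\begin{proof}
By the covering used above it suffices to work on the interval $[0,a]$ from the proof of Theorem \ref{local}.
Let $x_0\in\Omega$ and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $x_0$. For
$\eta=(\lambda,\xi)\in\R\times\R^n$ close to $\eta_0=(1,0)$ put
\[
\Theta(t,x)=x+t\chi(x)\xi,\qquad Q=D_x\Theta,\qquad 0\le t\le a.
\]
Each $\Theta(t,\cdot)$ is a diffeomorphism of $\Omega$ which is the identity near $\partial\Omega$.
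Define $z_\eta=(v,m)$ by
\[
u(\lambda t,\Theta(t,x))=\frac{Qv}{\det Q}(t,x),\qquad d(\lambda t,\Theta(t,x))=m(t,x).
\]
Piola's identity gives $\dv v=\det Q\,(\dv u)(\lambda t,\Theta)$. Hence $z\mapsto z_\eta$ is a
bijection from $\EE_{1,\mu}(\lambda a)$ onto $\EE_{1,\mu}(a)$, and it preserves initial values.

In the new coordinates $\nabla$ becomes $Q^{-\sT}\nabla$, and $\partial_t$ becomes
$\lambda^{-1}(\partial_t-\chi\,\xi\cdot Q^{-\sT}\nabla)$. Multiply the transformed momentum
equation by $Q^{\sT}$. The pressure term is then a gradient again, and applying $\IP$ yields an
equivalent equation. Thus $z$ solves \eqref{abstract} on $[0,\lambda a]$ if and only if
$y=z_\eta$ solves
\[
\dot y+Ay=G(y)+F(y)+K_\eta(y),\qquad y(0)=z_0,
\]
on $[0,a]$, where $K_\eta$ is the difference of the original and the transformed differential expressions.
Apart from $\IP$, it is a finite sum of terms, each a coefficient times a product of components of
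$y,\nabla y,\nabla^2y,\partial_ty$ with at most one factor of the last two kinds. The coefficients
are analytic functions of $\eta$ with values in $C([0,a]\times\overline\Omega)$, and they vanish at
$\eta_0$. So $K_\eta:\EE_{1,\mu}(a)\to\EE_{0,\mu}(a)$ is a polynomial whose multilinear maps are
analytic in $\eta$ and vanish at $\eta_0$.

By \eqref{contr}, for $\eta$ near $\eta_0$ the map $f\mapsto(F+K_\eta)(S(f,z_0))$ sends the unit
ball into the ball of radius $3/4$ and has Lipschitz constant at most $3/4$. Its fixed point $f_\eta$ is
analytic in $\eta$ by the implicit function theorem. Transforming back and using uniqueness, we find
$z_\eta=S(f_\eta,z_0)$. Hence $\eta\mapsto z_\eta\in\EE_{1,\mu}(a)$ is analytic.

Evaluation at $(t,x_0)$, $0<t\le a$, shows that $(\lambda,\xi)\mapsto z(\lambda t,x_0+t\xi)$ is
analytic. So $u$ and $d$ are jointly analytic. By \eqref{eq:LCD} so is $\nabla\pi$, and integration
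along paths gives the same for $\pi$. Now let $\xi=0$, so that $z_\eta(t)=z(\lambda t)$. The $k$-th
derivative with respect to $\lambda$ at $\lambda=1$ is $t^k\partial_t^kz$, which therefore lies in
$\EE_{1,\mu}(a)$. Finally, $t\partial_tz_\eta=\lambda\partial_\lambda z_\eta$ shows that
$\lambda\mapsto z_\eta$ is analytic with values in
$H^1_p(\delta,a;X_1)\hookrightarrow C([\delta,a];X_1)$ for $0<\delta<a$. Evaluation at a fixed time
gives analyticity of $z$ with values in $X_1$.
\end{proof}

\section{Stability of Equilibria and Convergence of Solutions}\label{sec:long}

We begin with a constant equilibrium $z_*\in\cE_0$; here \eqref{deq1} is not required. Every
monomial in $F+G$ contains two factors from the list $u,\nabla u,\nabla d,\nabla^2d$, and these do
not involve the $\cE_0$-component of $z\in\FF_1$. We estimate one of them, namely $\nabla^2d$ if it
occurs, in $e^{-\beta t}L_p(\R_+;L_q)$, and all other factors by their suprema. This shows that
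$F+G:\FF_1\to\FF_0$ is a polynomial with
\[
\|(F+G)(z_*+h)\|_{\FF_0}\le C\|h\|_{\FF_1}^2\qquad\text{for }\|h\|_{\FF_1}\le1.
\]
Consequently the polynomial
\[
H:\FF_1\to\FF_0\times X_\gamma,\qquad H(z)=\big(\dot z+Az-F(z)-G(z),\,z(0)\big),
\]
satisfies $H(z_*)=(0,z_*)$, and $H'(z_*)$ is the isomorphism of Proposition \ref{halfline}. By the
inverse function theorem, for $z_0$ near $z_*$ there is $z\in\FF_1$ with $H(z)=(0,z_0)$ and
$\|z-z_*\|_{\FF_1}\le C|z_0-z_*|_{X_\gamma}$. By uniqueness, $z$ is the solution from
Theorem \ref{local}. Denoting its $\cE_0$-component by $z_\infty$, we have proved the following theorem.

\begin{theorem}\label{stability}
Let $2/p+n/q<1$ and $z_*\in\{0\}\times\R^n$. There are $\varepsilon,C>0$ such that for
$|z_0-z_*|_{X_\gamma}\le\varepsilon$ the solution of \eqref{eq:LCD} is global and satisfies, for some
$z_\infty\in\{0\}\times\R^n$,
\[
|z_\infty-z_*|_{X_\gamma}+e^{\beta t}|z(t)-z_\infty|_{X_\gamma}\le C|z_0-z_*|_{X_\gamma},
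\qquad t\ge0.
\]
In particular, $z_*$ is stable in $X_\gamma$.
\end{theorem}

From now on let $|d_0|\equiv1$, so that \eqref{deq1} holds. We recall the classical energy law. Put
\[
\tau(d)=\Delta d+|\nabla d|^2d,\qquad \sE=\tfrac12\big(|u|_2^2+|\nabla d|_2^2\big),\qquad
\sD=\big(|\nabla u|_2^2+|\tau(d)|_2^2\big)^{1/2}.
\]
All first derivatives of $d$ are orthogonal to $d$. In particular,
\begin{equation}\label{stress}
\big[\dv([\nabla d]^{\sT}\nabla d)\big]_i=\tfrac12\partial_i|\nabla d|^2+\partial_id\cdot\tau(d).
\end{equation}
As $p,q>2$, both parts of $\sE$ are locally absolutely continuous on $(0,t^+)$, and almost everywhere
\begin{align*}
\tfrac12\tfrac{d}{dt}|u|_2^2&=-|\nabla u|_2^2-((u\cdot\nabla)d\,|\,\tau(d)),\\
\tfrac12\tfrac{d}{dt}|\nabla d|_2^2&=-(\partial_td\,|\,\tau(d))
=-|\tau(d)|_2^2+((u\cdot\nabla)d\,|\,\tau(d)).
\end{align*}
The sum of these identities is
\begin{equation}\label{enid}
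\tfrac{d}{dt}\sE=-\sD^2.
\end{equation}
If $\sE$ is constant on a time interval, then $u=0$ and $\tau(d)=0$ there, hence also
$\partial_td=0$. Conversely, if $|d_*|\equiv 1$ and $\tau(d_*)=0$, then $(0,d_*)$ is stationary with pressure
$-|\nabla d_*|^2/2$, by \eqref{stress}. We record this as follows.

\begin{proposition}\label{ljapunov}
The energy $\sE$ is a strict Ljapunov functional for \eqref{eq:LCD}--\eqref{deq1}, and the set of
equilibria is
\[
\cE=\{(0,d_*):\ d_*\in D(\cD_q),\ |d_*|\equiv1,\ \tau(d_*)=0\}.
\]
\end{proposition}

Next, let $z$ be eventually bounded in $X_{\gamma,\mu}$, that is, bounded on $[t_0,t^+)$ for some
$t_0<t^+$. By Theorem \ref{local}, $z$ is global and bounded on $\R_+$. Choose $\mu'<\mu$ subject to
\eqref{pq}. The orbit is relatively compact in $X_{\gamma,\mu'}$ by \eqref{emb}. By
Theorem \ref{local} with weight $\mu'$ and by \eqref{trace}, there is $a\le1$ such that the time-$a$ map
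is continuous from a closed ball of $X_{\gamma,\mu'}$ containing the orbit into $X_\gamma$. Hence
$z([1,\infty))$ is relatively compact in $X_\gamma$, and the set $\omega(z_0)$ of its limit points
as $t\to\infty$ is not empty.

By \eqref{enid} the energy decreases to a limit $\sE_\infty$. By continuous dependence, the solution
starting at any $z_*\in\omega(z_0)$ has constant energy $\sE_\infty$, and so $z_*\in\cE$. If some
$z_*\in\omega(z_0)$ is constant, then $z$ enters the neighbourhood of $z_*$ described in
Theorem \ref{stability}. This proves the third part of the result.

\begin{theorem}\label{bounded}
Assume \eqref{pq}, and let $z_0\in X_{\gamma,\mu}$ with $|d_0|\equiv1$. Let the solution $z$ be
eventually bounded in $X_\gamma$, or merely in $X_{\gamma,\mu}$. Then $z$ is global,
$z([1,\infty))$ is relatively compact in $X_\gamma$, and $\emptyset\ne\omega(z_0)\subset\cE$.
If $\omega(z_0)$ contains a constant, in particular if $\cE\subset\cE_0$, then $z(t)$ converges
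exponentially in $X_\gamma$ to $(0,d_\infty)$ for some unit vector $d_\infty\in\R^n$.
\end{theorem}

\begin{remark}\label{shell}
Equilibria are bounded solutions. So the assertion of \cite[Theorem 5.4]{HNPS}, in which the
limit is constant, can hold only if $\cE\subset\cE_0$, and in that case it is contained in
Theorem \ref{bounded}. The inclusion is true for simply connected $\Omega\subset\R^2$, where
$d_*=(\cos\vartheta,\sin\vartheta)$ with $\Delta\vartheta=0$ and $\partial_\nu\vartheta=0$. The
example of \cite{DSS23} refutes it on $\Omega=\{1<|x|<2\}$ for every $n\ge2$: the field $d_*=x/|x|$
satisfies $\partial_\nu d_*=0$ and $-\Delta d_*=(n-1)|x|^{-2}d_*=|\nabla d_*|^2d_*$.
\end{remark}

The rest of this section deals with non-constant equilibria. We use the inequality of
{\L}ojasiewicz \cite{Loj63}: if $j$ is real analytic near $0\in\R^m$, there are $\theta\in(0,1/2]$ and
$C>0$ with $|j(\xi)-j(0)|^{1-\theta}\le C|\nabla j(\xi)|$ for $\xi$ near $0$. The reduction to finite
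dimensions in the next proof follows Simon \cite{Sim83} and Jendoubi \cite{Jen98}. The constraint
is removed by means of a metric in which the sphere is totally geodesic, an idea of Hamilton \cite{Ham75}.

\begin{lemma}\label{LS}
Let $(0,d_*)\in\cE$. There are $\theta\in(0,1/2]$ and $\rho,C>0$ such that
\[
\big|\,|\nabla d|_2^2-|\nabla d_*|_2^2\,\big|^{1-\theta}\le C|\tau(d)|_2
\]
for all $d\in D(\cD_q)$ with $|d|\equiv1$ and $|d-d_*|_{C^1}<\rho$.
\end{lemma}

\begin{proof}
On the convex open set $U=\{w\in D(\cD_q):|w-d_*|_{C^1}<1/2\}$ define
\[
J(w)=\frac12\int_\Omega\frac{|\nabla w|^2}{|w|^2}\,dx,\qquad
M(w)=-\dv\frac{\nabla w}{|w|^2}-\frac{|\nabla w|^2}{|w|^4}\,w.
\]
The maps $J:U\to\R$ and $M:U\to L_q(\Omega)^n$ are analytic, and $J'(w)h=(M(w)|h)$. If
$|w|\equiv1$, then $J(w)=|\nabla w|_2^2/2$ and $M(w)=-\tau(w)$. The form $J''(w)[h,h]=(M'(w)h|h)$ is
the sum of $\int_\Omega|w|^{-2}|\nabla h|^2dx$ and of terms bounded by $C|h|_2|h|_{H^1_2}$. So there
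are $c,\kappa,C>0$ with
\[
2c|h|_{H^1_2}^2-\kappa|h|_2^2\le(M'(w)h|h)\le C|h|_{H^1_2}^2,\qquad w\in U,\ h\in D(\cD_q).
\]
Let $P$ be the $L_2$-orthogonal projection onto the span $V$ of the first $m$ eigenfunctions of
$\cD_q$, with $m$ so large that $\kappa|h-Ph|_2^2\le c|h|_{H^1_2}^2$ for all $h$. Then
$N(w)=M(w)+\kappa P(w-d_*)$ satisfies $(N'(w)h|h)\ge c|h|^2_{H^1_2}$, and integration along
segments gives
\begin{equation}\label{mono}
c|w-\tilde w|_{H^1_2}\le|N(w)-N(\tilde w)|_2,\qquad w,\tilde w\in U.
\end{equation}
The operator $N'(d_*):D(\cD_q)\to L_q(\Omega)^n$ is injective. It differs from the isomorphism
$1+\cD_q$ by an operator which is bounded from $C^1$ to $L_q$, hence compact on $D(\cD_q)$. So it is
invertible, and $N$ has an analytic local inverse $\Psi$ with $\Psi(0)=d_*$. The {\L}ojasiewicz
inequality for $j=J\circ\Psi|_V$ and the chain rule yield
\begin{equation}\label{loj}
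|J(\Psi(\xi))-J(d_*)|^{1-\theta}\le C|M(\Psi(\xi))|_2\qquad\text{for small }\xi\in V.
\end{equation}

Given $w\in U$ with $|w-d_*|_{C^1}$ small, put $\tilde w=\Psi(\kappa P(w-d_*))$. Then
\[
N(w)-N(\tilde w)=M(w),\qquad M(\tilde w)=\kappa P(w-\tilde w).
\]
By \eqref{mono}, both $|w-\tilde w|_{H^1_2}$ and $|M(\tilde w)|_2$ are at most $C|M(w)|_2$. Taylor's
formula at $w$ now gives $|J(w)-J(\tilde w)|\le C|M(w)|_2^2$. As $J$ is bounded on $U$ and
$1-\theta\ge1/2$, it follows that $|J(w)-J(\tilde w)|^{1-\theta}\le C|M(w)|_2$. Together with
\eqref{loj} this gives $|J(w)-J(d_*)|^{1-\theta}\le C|M(w)|_2$, and we take $w=d$.
\end{proof}

Let $z$ be as in Theorem \ref{bounded}, and let $z(t_k)\to(0,d_*)\in\cE$ in $X_\gamma$, where
$t_k\to\infty$. Put $e=\sE-\sE_\infty$, and note that $\sE_\infty=|\nabla d_*|_2^2/2$. If $e$ vanishes at some
time, then $z$ is stationary from that time on; so assume $e>0$. By compactness of the orbit there is
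$\delta>0$ such that, for $t\ge1$, the inequality $|d(t)-d_*|_2\le\delta$ implies
$|d(t)-d_*|_{C^1}<\rho$. For almost every such $t$, Lemma \ref{LS}, Poincar\'e's inequality and the
boundedness of $z$ give
\[
e^{1-\theta}\le C\big(|u|_2^{2-2\theta}+|\tau(d)|_2\big)\le C\sD,
\]
and therefore, by \eqref{enid},
\[
|\partial_td|_2\le|\tau(d)|_2+|\nabla d|_\infty|u|_2\le C\sD\le C\sD^2e^{\theta-1}
=-\frac C\theta\,\frac{d}{dt}\big(e(t)^\theta\big).
\]
As long as $|d-d_*|_2\le\delta$ on $[t_k,t]$, integration yields
\[
|d(t)-d_*|_2\le|d(t_k)-d_*|_2+Ce(t_k)^\theta=:\varepsilon_k.
\]
Here $\varepsilon_k\to0$. Once $\varepsilon_k<\delta$, the distance $\delta$ is never reached, and the
estimate holds for all $t\ge t_k$. Thus $d(t)\to d_*$ in $L_2$. Since all points of
$\omega(z_0)\subset\cE$ have zero velocity, $\omega(z_0)=\{(0,d_*)\}$, and compactness gives
convergence in $X_\gamma$. A convergent solution is of course eventually bounded, and we arrive at
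the final result, valid on every bounded $C^2$-domain.

\begin{theorem}\label{globalconv}
Assume \eqref{pq}, and let $z_0\in X_{\gamma,\mu}$ with $|d_0|\equiv1$. The solution of
\eqref{eq:LCD} is eventually bounded in $X_\gamma$ if and only if it is global and converges in
$X_\gamma$, as $t\to\infty$, to an equilibrium $z_\infty\in\cE$. If $z_\infty$ is constant, the
convergence is exponential.
\end{theorem}

\begin{remark}\label{slow}
For non-constant limits the rate need not be exponential. We combine an equivariant ansatz
familiar from harmonic maps \cite{ER93} with the known mechanism of slow convergence to a degenerate
critical point; compare \cite{AS88}. Let $n=4$, $r=|x|$, $b=\exp(\pi/\sqrt7)$ and
$\Omega=\{1<r<b\}$. For $x=(\zeta_1,\zeta_2)\in\mathbb C^2$ let
\[
\Sigma(x)=r^{-2}\big(2\zeta_1\overline{\zeta_2},\,|\zeta_1|^2-|\zeta_2|^2\big)\in\R^3
\]
be the Hopf map. It satisfies $|\Sigma|=1$, $\partial_r\Sigma=0$, $\Delta\Sigma=-8r^{-2}\Sigma$ and
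$|\nabla\Sigma|^2=8r^{-2}$. For $d=(\Sigma\cos\phi,\sin\phi)$ with $\phi=\phi(t,r)$ one computes
\[
\tau(d)=\big(\Delta\phi+4r^{-2}\sin2\phi\big)(-\Sigma\sin\phi,\cos\phi).
\]
Suppose that
\begin{equation}\label{scalar}
\phi_t=\phi_{rr}+3r^{-1}\phi_r+4r^{-2}\sin2\phi,\qquad\phi_r(t,1)=\phi_r(t,b)=0.
\end{equation}
Then $\partial_td=\tau(d)$, and $\partial_id\cdot\tau(d)=\phi_t\phi_r\,x_i/r$ is a radial field,
hence a gradient. By \eqref{stress}, $(0,d)$ solves \eqref{eq:LCD}--\eqref{deq1}.

Write \eqref{scalar} as $\phi_t=B\phi+g(\phi)$, where $B=\partial_r^2+3r^{-1}\partial_r+8r^{-2}$
with Neumann conditions and $g(\phi)=-\frac{16}3r^{-2}\phi^3+O(\phi^5)$. In $L_2((1,b);r^3dr)$ the
operator $B$ is self-adjoint and bounded above, and its resolvent is compact. Its kernel is spanned by
\[
\psi(r)=r^{-1}\big(\sqrt7\cos(\sqrt7\log r)+\sin(\sqrt7\log r)\big).
\]
The map $g$ is smooth on $H^2_2(1,b)$ with $g(0)=0$ and $g'(0)=0$. Under these conditions the
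center manifold theorem \cite[Chapter 2]{HI11} provides a locally invariant $C^2$-curve
$\alpha\mapsto\alpha\psi+h(\alpha)$ in $D(B)$, with $h(\alpha)\perp\psi$ and $h(\alpha)=O(\alpha^2)$.
Taking the inner product of the equation with $\psi$, we find that on this curve
\[
\dot\alpha=-c\alpha^3+O(\alpha^4),\qquad
c=\frac{16}3\,\frac{\int_1^b\psi^4r\,dr}{\int_1^b\psi^2r^3\,dr}>0.
\]
For small $\alpha(0)>0$ the solution is therefore global, and $\alpha(t)\sim(2ct)^{-1/2}$. The
corresponding solution $(0,d)$ converges in $X_1$ to the equilibrium $(0,(\Sigma,0))$, while the
$L_2$-norm of the last component $\sin\phi$ of $d$ is of exact order $t^{-1/2}$.
\end{remark}

\end{document}
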